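\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Stable immersed hypersurfaces with $H_2=0$ in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complete stable immersed hypersurface of $\R^4$ with zero scalar curvature is a cylinder over a plane curve, provided that it has finite topology and that its principal curvature of least absolute value is bounded. No embeddedness, properness, ellipticity or growth condition is needed. We also classify, in every dimension, the entire graphs in $\R^{n+1}$ with $H_{n-1}=0$ and $H_1,\dots,H_{n-2}\geq0$.
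\end{abstract}

\section*{Introduction}

This article is about the rigidity of complete $r$-minimal hypersurfaces, those with $H_{r+1}=0$. A guiding problem in their theory is to decide which global theorems on minimal surfaces survive for this fully nonlinear and degenerate equation. Elbert, Nelli and Santos \cite{ENS} treat Schoen's characterization of the catenoid, in ${\mathbb H}^n\times\R$, for embedded hypersurfaces on which the equation is elliptic. Here we consider the theorem of do Carmo--Peng, Fischer-Colbrie--Schoen and Pogorelov \cite{dCP,FCS,Po} that complete two-sided stable minimal surfaces in $\R^3$ are planes. Its counterpart is a question of Alencar, do Carmo and Elbert \cite[4.3]{AdCE}: {\em is there a complete stable hypersurface in $\R^4$ with zero scalar curvature and nowhere vanishing Gauss--Kronecker curvature?}

The answer is known to be negative in the following cases: proper immersions with finite total curvature (do Carmo and Elbert \cite{dCE}); $\int_{B_R}H_1^3=o(R^2)$ (Alencar, Santos and Zhou \cite{ASZ}); $-H_3/H_1^3\geq c>0$ and at most quartic volume growth (Silva Neto \cite{SN}); $|H_3|\geq c>0$ and polynomial growth of $\int_{B_R}H_1$ (Alencar, do Carmo and Silva Neto \cite{AdCS}). A gap theorem without stability was recently obtained by J. Zhou \cite{Z}. Each of these results assumes control of the size of the hypersurface at infinity.

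Our main result needs no such control. We prove that {\em a complete stable immersed hypersurface of $\R^4$ with $H_2=0$ is a cylinder over a plane curve if it has finite topology and $\min_i|k_i|$ is bounded} (Theorem \ref{main}), where the $k_i$ are the principal curvatures. The curvature condition holds, for instance, if the Ricci curvature is bounded below or if the Gauss--Kronecker curvature is bounded. The topological condition can be weakened so as to include all hypersurfaces with $\pi_2=0$. We have not been able to remove these two conditions, so we do not settle the question in full.

The obstacle is that the stability operator is not uniformly elliptic, even when the second fundamental form is bounded. We get around it by passing to a parallel hypersurface. There, stability implies that the scalar curvature is nonnegative in a spectral sense, with respect to the ordinary Laplacian. The parallel hypersurface also carries a Simons-type identity (Lemma \ref{identity}), which gives an $L^3$ estimate like that of Schoen, Simon and Yau \cite{SSY} with no pinching assumption. These two facts are the new ingredients. The identity adds Simons' formula, in the form used by Cheng and Yau \cite{CY2}, to a variant of the computation of Lewy \cite{Le} and Gleason--Wolff \cite{GW} for Hessians of harmonic functions. We then argue with the level sets of a Green function, following Stern \cite{St} and Munteanu--Wang \cite{MW}. The idea of coupling this method with an $L^3$ estimate is due to Chodosh and Li \cite{CL}.

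Our second result is a Bernstein theorem in all dimensions: {\em an entire graph in $\R^{n+1}$ with $H_{n-1}=0$ and $H_1,\dots,H_{n-2}\geq 0$ is the product of $\R^2$ and a convex hypersurface} (Theorem \ref{bernstein}). Earlier results of this type assume pinching \cite{SN} or integrability conditions \cite{CSC}. Ours rests on a sharp growth estimate (Proposition \ref{growth}), which for $H_2\geq 0$ improves by one power of $R$ the bound for $\int_{B_R}H_1$ in \cite{ASZ}.

Section \ref{prelim} contains notation and known facts. In Section \ref{parallel} we study the parallel hypersurface. The main theorem is proved in Section \ref{stable}, and Section \ref{graphs} deals with entire graphs.

\section{Preliminaries}\label{prelim}

Let $X:M^n\to\R^{n+1}$ be a smooth immersion of a connected manifold, with a unit normal field $N$. The shape operator $A$ is given by $dN=-dX\circ A$, and $S_j=\binom njH_j$ is the $j$-th elementary symmetric function of its eigenvalues $k_1,\dots,k_n$. The Newton tensors $P_0=I$, $P_j=S_jI-AP_{j-1}$ are divergence free and satisfy (see \cite{Re})
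\begin{equation}\label{newton}
\begin{gathered}
\tr P_j=(n-j)S_j,\qquad \tr(AP_j)=(j+1)S_{j+1},\\
\tr(A^2P_j)=S_1S_{j+1}-(j+2)S_{j+2}.
\end{gathered}
\end{equation}
If $S_1,\dots,S_{r+1}\geq0$, then $P_0,\dots,P_r$ are positive semidefinite \cite{CNS}. In particular, if
\begin{equation}\label{adm}
S_1,\dots,S_{n-2}\geq0\quad\text{and}\quad S_{n-1}=0,
\end{equation}
then $-nS_n=\tr(A^2P_{n-2})\geq0$.

\begin{definition}
A hypersurface with $H_{n-1}=0$ is {\em stable} if, for a suitable choice of $N$, it satisfies \eqref{adm} and
\begin{equation}\label{stab}
-n\int_MS_nf^2\,dM\leq\int_M\la P_{n-2}\nabla f,\nabla f\ra\,dM
\end{equation}
for every compactly supported Lipschitz function $f$.
\end{definition}

For $n=3$ this is the notion used in \cite{AdCE,ASZ,SN}: the second variation of $\int S_1$ is nonnegative. In that case $S_1^2=|A|^2$. So if $S_3$ never vanishes, a unit normal exists and the condition $S_1\geq0$ only fixes its sign.

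Given a unit vector $e$, put $h=\la X,e\ra$ and $w=\la N,e\ra$. Then
\begin{equation}\label{height}
\nabla^2h=wA,\qquad \nabla w=-A\nabla h,\qquad |\nabla h|^2=1-w^2 .
\end{equation}
The next fact is well known; compare \cite[Proposition 4.1]{ASZ}.

\begin{lem}\label{jacobi}
If \eqref{adm} holds and $w>0$, then $M$ is stable.
\end{lem}

\begin{proof}
Since $S_{n-1}=0$, we have $P_{n-2}\nabla w=P_{n-1}\nabla h$, whose divergence is $nS_nw$. Hence the left side of \eqref{stab} equals $\int\la P_{n-2}\nabla w,\nabla(f^2/w)\ra$. This is at most the right side because $P_{n-2}\geq0$.
\end{proof}

We shall use the following two theorems.

\medskip
\noindent{\bf Theorem A.} (Cheng--Yau \cite{CY1}) {\em If $G$ is a positive harmonic function on a geodesic ball $B_\iota(x)$ of a complete $3$-manifold with $\Ric\geq-\Lambda$, then $|\nabla\log G|(x)\leq C(\iota,\Lambda)$.}

\medskip
\noindent{\bf Theorem B.} (Hartman--Nirenberg \cite{HN}) {\em A complete flat immersed hypersurface of Euclidean space is a cylinder over a plane curve.}

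\medskip
Finally, we write $\beta(M)$ for the dimension of the subspace of the homology group ${\rm H}_2(M;\mathbb Q)$ spanned by maps of $2$-spheres. It is finite if $M$ has finite topology, and it is zero if $\pi_2(M)=0$.

\section{The parallel hypersurface}\label{parallel}

In this section $M^3\to\R^4$ is complete and stable, with $S_2=0$, and $\min_i|k_i|$ is bounded. We order the principal curvatures as $k_1\geq k_2\geq k_3$ and set $M^*=\{S_3\neq0\}$.

Outside $M^*$ we have $k_1\geq0=k_2=k_3$. On $M^*$ the radii $r_i=1/k_i$ have zero sum and negative product, so
\begin{equation}\label{radii}
0<r_1\leq r_2,\qquad r_3=-(r_1+r_2),\qquad P_1=-S_3A^{-2}.
\end{equation}
Thus $\min_i|k_i|=-k_3$ everywhere. After a dilation we may assume that
$$k_3\geq-\varepsilon,$$
where $\varepsilon\in(0,\frac1{100})$ is the absolute constant of Lemma \ref{algebra} below.

The map $\bar X=X-N$ has differential $dX\circ(I+A)$. It is therefore an immersion, with unit normal $N$ and shape operator $\bar A=A(I+A)^{-1}$. We denote this hypersurface by $\bar M$ and mark its metric quantities with a bar. Its principal curvatures are $\kappa_i=k_i/(1+k_i)$. Put
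$$\bar H=\kappa_1+\kappa_2+\kappa_3,\qquad J=-\kappa_1\kappa_2\kappa_3 .$$
The function $J$ is smooth and nonnegative, $M^*=\{J>0\}$, and $J\,d\bar M=-S_3\,dM$.

On $M^*$ the Gauss map is a local diffeomorphism. Let $g_0$ be the pullback of the round metric. We write $D$ for its connection and gradient, $\dv_0$ and $\Delta_0$ for its divergence and Laplacian, and $d\mu=J\,d\bar M$ for its volume element. On $M^*$ we also set
$$\rho_i=\frac1{\kappa_i}=r_i+1,\qquad \omega_i=J\rho_i^2 .$$
Observe that $\rho_1+\rho_2+\rho_3=3$.

\begin{lem}\label{basic}
The hypersurface $\bar M$ is complete, its principal curvatures lie in $(-1,1)$, and its scalar curvature is $-6J$. On $M^*$ we have
\begin{equation}\label{range}
0<\kappa_1<1,\quad 0<\omega_1\leq2\varepsilon,\qquad |\kappa_i|\leq2\varepsilon,\quad 0<\omega_i\leq1+4\varepsilon\quad(i=2,3),
\end{equation}
\begin{equation}\label{energy}
\la P_1\nabla f,\nabla f\ra\,dM=|Df|^2d\mu\leq2|\bar\nabla f|^2d\bar M .
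\end{equation}
Moreover, every compactly supported Lipschitz function $f$ on $M$ satisfies
\begin{equation}\label{spectral}
3\int Jf^2\,d\bar M\leq2\int|\bar\nabla f|^2\,d\bar M .
\end{equation}
\end{lem}

\begin{proof}
Completeness follows from $I+A\geq(1-\varepsilon)I$, and the bound on the $\kappa_i$ is clear. The identity $\sum_{i<j}\kappa_i\kappa_j=-3J$ is trivial outside $M^*$, and on $M^*$ it says that $\sum\rho_i=3$. This gives the scalar curvature.

By \eqref{radii}, $1<\rho_1\leq\rho_2$, and both $\rho_2$ and $|\rho_3|=\rho_1+\rho_2-3$ are at least $1/(2\varepsilon)$. Hence
$$\omega_1=\frac{\rho_1}{\rho_2|\rho_3|}\leq2\varepsilon,\qquad
\omega_2=\frac{\rho_2}{\rho_1|\rho_3|}\leq\frac{|\rho_3|+2}{|\rho_3|},\qquad
\omega_3=\frac{\rho_1+\rho_2-3}{\rho_1\rho_2}<1,$$
which proves \eqref{range}. The equality in \eqref{energy} follows from \eqref{radii}. In an orthonormal principal frame $\bar e_i$ of $\bar M$ we have $|Df|^2d\mu=\sum\omega_i\,\bar e_i(f)^2\,d\bar M$, whence the inequality. Outside $M^*$,
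$$\la P_1\nabla f,\nabla f\ra\,dM=\kappa_1\big(\bar e_2(f)^2+\bar e_3(f)^2\big)\,d\bar M\leq|\bar\nabla f|^2d\bar M.$$
So \eqref{stab} implies \eqref{spectral}.
\end{proof}

We now introduce the vector fields
$$V=\tfrac12\bar\nabla|\bar A|^2-\bar A\,\bar\nabla\bar H\quad\text{on }M,\qquad\quad Z=D\log J+\frac VJ\quad\text{on }M^*.$$
The second term of $Z$ is there to cancel a negative term in $\Delta_0\log J$.

Let $T=\bar A^{-1}$ on $M^*$. At a given point, choose a $g_0$-orthonormal basis with $Te_i=\rho_ie_i$, and let $T_{ijk}$ be the components of $DT$. For each index $k$, with $i,j$ the two other indices, put
\begin{equation}\label{letters}
\begin{gathered}
\theta=\kappa_k,\quad \omega=\omega_k,\quad x=\kappa_iT_{iik},\quad y=\kappa_jT_{jjk},\quad z=\kappa_kT_{kkk},\quad a=x+y,
\end{gathered}
\end{equation}
and define
\begin{equation}\label{forms}
\begin{aligned}
b&=(1-3\theta)a-z, & Q&=(a-z)^2+2\omega b^2-2\theta bz,\\
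\ell&=a+z, & m&=\ell+\omega(1-3\theta)b+\theta(a-b).
\end{aligned}
\end{equation}
We write $Q_k,\ell_k,m_k$ when the index matters.

\begin{lem}\label{identity}
On $M^*$ we have $D\log J=-\sum\ell_ke_k$, $\;Z=-\sum m_ke_k$, and
$$\dv_0Z=Q_1+Q_2+Q_3-9-3\bar H^2-36J .$$
\end{lem}

\begin{proof}
Differentiating $d\bar X=-dN\circ T$ and taking tangential parts, we get $\bar\nabla_uv=T^{-1}D_u(Tv)$. Both connections are torsion free, so $T_{ijk}$ is totally symmetric. It also follows that, in the $\bar M$-orthonormal basis $\bar e_i=\kappa_ie_i$, the components of $\bar\nabla\bar A$ are
\begin{equation}\label{AT}
\bar A_{ijk}=-\kappa_i\kappa_j\kappa_kT_{ijk}.
\end{equation}
Since $\tr T=3$ and $g_0$ has curvature one, the Ricci identity gives $\Delta_0T=3T-3I$. As $J=1/|\det T|$, we obtain $e_k(\log J)=-\ell_k$ and
\begin{equation}\label{lewy}
\Delta_0\log J=-9+3\bar H+\sum_{i,j,k}\kappa_i\kappa_jT_{ijk}^2 .
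\end{equation}
Simons' formula on $\bar M$ reads
$$\overline{\dv}\,V=|\bar\nabla\bar A|^2-|\bar\nabla\bar H|^2+\bar H\tr\bar A^3-|\bar A|^4 .$$
The elementary symmetric functions of $\bar A$ are $\bar H,-3J,-J$. So the last two terms add up to $-J(3\bar H^2+3\bar H+36J)$. Because $d\mu=J\,d\bar M$, we find
\begin{equation}\label{simons}
\dv_0\frac VJ=\frac{|\bar\nabla\bar A|^2-|\bar\nabla\bar H|^2}{J}-3\bar H^2-3\bar H-36J .
\end{equation}

We add \eqref{lewy} and \eqref{simons}. The coefficient of $T_{123}^2$ is $2\sum_{i<j}\kappa_i\kappa_j=-6J$ in the first formula and, by \eqref{AT}, $6J$ in the second. These terms cancel. The other derivative terms fall into three groups, one for each $k$.

Fix $k$, and put $p=-\rho_i/\rho_k$ and $q=-\rho_j/\rho_k$. From $\tr T=3$ and the definitions,
$$p+q=1-3\theta,\qquad z=px+qy,\qquad b=qx+py,\qquad \omega=-\frac\theta{pq},\qquad \frac{\theta^4}J=-\theta pq .$$
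The $k$-th group in \eqref{lewy} is
$$z^2+(1-2p)x^2+(1-2q)y^2=(a-z)^2-6\theta xy .$$
By \eqref{AT}, $(\bar A_{iik},\bar A_{jjk},\bar A_{kkk})=\theta^2(x/p,\,y/q,\,-z)$. So the $k$-th group in \eqref{simons} is
$$-\theta pq\left[z^2+\frac{3x^2}{p^2}+\frac{3y^2}{q^2}-\Big(\frac xp+\frac yq-z\Big)^2\right]=2\omega b^2-2\theta bz+6\theta xy .$$
The sum of the two groups is $Q_k$, which proves the formula for $\dv_0Z$.

Finally, $V=\sum_{k,l}(\kappa_l-\kappa_k)\bar A_{llk}\,\bar e_k$. Hence the $e_k$-component of $V/J$ is
$$\theta\Big[\frac qp(1+p)x+\frac pq(1+q)y\Big]=\theta\Big[\frac{p+q}{pq}\,b-a+b\Big]=\ell_k-m_k .\qedhere$$
\end{proof}

The inequalities \eqref{range} say that each pair $(\kappa_k,\omega_k)$ is within distance $6\varepsilon$ of the compact set
$$\Gamma=\big(\{0\}\times[0,1]\big)\cup\big([0,1]\times\{0\}\big).$$

\begin{lem}\label{algebra}
There are $\varepsilon\in(0,\frac1{100})$ and $c>0$ with the following property. If $(\theta,\omega)$ is within distance $6\varepsilon$ of $\Gamma$, then for all $(a,z)\in\R^2$ the quantities \eqref{forms} satisfy
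$$Q+\tfrac12\ell m\geq\tfrac13\ell^2+c\,m^2 .$$
\end{lem}

\begin{proof}
By compactness, it suffices to show that $E=Q+\frac12\ell m-\frac13\ell^2$ is a positive definite form in $(a,z)$ when $(\theta,\omega)\in\Gamma$.

Let $\theta=0$ and $0\leq\omega\leq1$. Then $b=a-z$ and $\ell$ are independent, and
$$E=(1+2\omega)b^2+\tfrac12\omega\, b\ell+\tfrac16\ell^2$$
is positive definite.

Let $\omega=0$ and $0\leq\theta\leq1$, and put $d=a-(1+\theta-3\theta^2)z$. Then
$$Q=d^2+\theta^2(5+6\theta-9\theta^2)z^2\geq d^2+2\theta^2z^2,\qquad m=(1+3\theta^2)\ell+\theta(1-3\theta)z .$$
Since $(1-3\theta)^2\leq4$, we get
$$E\geq d^2+2\theta^2z^2+\tfrac12\theta(1-3\theta)z\ell+\tfrac16\ell^2\geq d^2+2\Big(\theta z+\frac{1-3\theta}8\,\ell\Big)^2+\frac{\ell^2}{24}.$$
If the right side vanishes, then $\ell=\theta z=d=0$. This gives $a+z=a-z=0$.
\end{proof}

We can now prove the integral estimate.

\begin{prop}\label{L3}
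There is an absolute constant $C$ such that, for every compactly supported Lipschitz function $f\geq0$,
$$\int J^{3/2}f^3\,d\bar M\leq C\int|\bar\nabla f|^3\,d\bar M .$$
\end{prop}

\begin{proof}
By \eqref{range}, $9+3\bar H^2+36J\leq13$. Put $s=J^{1/4}$. Lemmas \ref{identity} and \ref{algebra} give, on $M^*$ and with norms taken in $g_0$,
\begin{equation}\label{sub}
\dv_0(s^2Z)\geq s^2\Big(\sum_k\big(Q_k+\tfrac12\ell_km_k\big)-13\Big)\geq\tfrac{16}3|Ds|^2+c\,s^2|Z|^2-13s^2 .
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\sigma>0$, multiply \eqref{sub} by $f^2\chi(J/\sigma)$, which has compact support in $M^*$, and integrate by parts. The term containing $\chi'$ is
$$-\frac1\sigma\int f^2s^2\chi'(J/\sigma)\,Z(J)\,d\mu\leq\frac1\sigma\int f^2J^{1/2}\chi'(J/\sigma)\,|V(J)|\,d\bar M,$$
because $Z(J)=(|DJ|^2+V(J))/J$. As $J$ is smooth and nonnegative, $|\bar\nabla J|/J^{1/2}$ is bounded on $M^*\cap\operatorname{supp}f$. So the right side is at most a constant times the volume of $\{\sigma\leq J\leq2\sigma\}\cap\operatorname{supp}f$, which tends to zero with $\sigma$. The term containing $Df$ is estimated by
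$$2f|Z||Df|\leq c\,f^2|Z|^2+c^{-1}|Df|^2 .$$
Letting $\sigma\to0$, we obtain
$$\int_{M^*}f^2|Ds|^2d\mu\leq\frac{39}{16}\int_{M^*}s^2f^2d\mu+\frac{3}{16c}\int_{M^*}s^2|Df|^2d\mu .$$
The right side is finite by \eqref{energy}.

Next, apply \eqref{stab} to $(s-\sigma)_+f$, use \eqref{energy}, and let $\sigma\to0$. This gives
$$3\int_{M^*}s^2f^2d\mu\leq\frac98\int_{M^*}f^2|Ds|^2d\mu+9\int_{M^*}s^2|Df|^2d\mu .$$
Since $\frac98\cdot\frac{39}{16}<3$, the last two inequalities and \eqref{energy} yield
$$\int J^{3/2}f^2\,d\bar M\leq C\int J^{1/2}|\bar\nabla f|^2\,d\bar M .$$
To finish, replace $f$ by $f^{3/2}$ and apply H\"older's inequality to $\int J^{1/2}f\,|\bar\nabla f|^2d\bar M$.
\end{proof}

\section{Stable hypersurfaces}\label{stable}

To use Proposition \ref{L3} we need cut-off functions whose gradient is small in $L^3$. They are supplied by the next proposition, a variant of the estimates in \cite{MW,CL}. We give the whole proof, because the scalar curvature is nonnegative only in a spectral sense and the Green function is not known to decay at infinity. Recall that a complete manifold is {\em nonparabolic} if some compact set has positive capacity or, equivalently, if the Dirichlet Green functions of an exhaustion converge.

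\begin{prop}\label{capacity}
Let $Y^3$ be a complete, connected, orientable, nonparabolic hypersurface immersed in $\R^4$, with bounded second fundamental form and $\beta(Y)<\infty$. Suppose that
\begin{equation}\label{psc}
\int_Y\big(4|\nabla f|^2+\Scal\,f^2\big)\geq0
\end{equation}
for all compactly supported Lipschitz $f$. Then each point $o\in Y$ has a neighborhood $O$ such that $\inf\int_Y|\nabla f|^3=0$, the infimum being taken over the compactly supported Lipschitz functions $f\geq0$ that equal $1$ on $O$.
\end{prop}

\begin{proof}
Locally $Y$ is a graph of uniform size with bounded slope and Hessian. Hence its curvature is bounded, and there is $\iota>0$ such that the exponential maps are uniformly bi-Lipschitz on balls of radius $5\iota$.

Let $V_j$ be the union of the unbounded components of $Y\setminus\overline{B_j(o)}$, and let $U_j=\{\operatorname{dist}(\cdot,V_j)>\iota\}$. These open sets are relatively compact and exhaust $Y$. The complement of $U_j$ is a union of closed balls of radius $\iota$, and all its components are unbounded. In particular, $U_j$ is regular for the Dirichlet problem. For large $j$, let $G_j$ be its Green function with pole $o$, extended by zero. The $G_j$ increase with $j$, so $G_j>2$ on a fixed ball $O$ about $o$.

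\medskip
\noindent{\bf Claim 1.} There is a constant $C$ such that, for each $\delta>0$ and all sufficiently large $j$, we have $|\nabla\log G_j|\leq C$ on $\{\delta\leq G_j\leq2\}$.

\medskip
For $i<j$, the function $G_j-G_i$ is harmonic in $U_i$, and
$$\int_{Y\setminus U_i}|\nabla G_j|^2\leq\int_Y|\nabla(G_j-G_i)|^2=(G_j-G_i)(o).$$
By nonparabolicity, the right side tends to zero as $i\to\infty$, uniformly in $j$. Let $x$ be within distance $\iota$ of $Y\setminus U_j$. If $j$ is large compared with $i$, the ball $B_{4\iota}(x)$ misses $U_i$. On this ball $G_j$ is subharmonic, and it vanishes on a smaller ball of radius $\iota$. The mean value and Poincar\'e inequalities give $G_j(x)^2\leq C\int_{B_{4\iota}(x)}|\nabla G_j|^2$. Thus $G_j(x)<\delta$ for all such $x$ once $j$ is large. So the set $\{\delta\leq G_j\leq2\}$ stays at a fixed distance from $o$ and from $Y\setminus U_j$, and the claim follows from Theorem A.

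\medskip
Given $\delta$, fix such a $j$ and write $G=G_j$, $\varphi=|\nabla G|$ and $\Sigma_t=\{G=t\}$. For each regular value $t>0$, the level $\Sigma_t$ is a closed orientable surface and $\int_{\Sigma_t}\varphi=1$. Put $\nu=\beta(Y)+1$.

\medskip
\noindent{\bf Claim 2.} The Euler characteristic of a regular level $\Sigma_t$ is at most $2\nu$.

\medskip
By the maximum principle, the compact domain $W=\{G\geq t\}$ is connected. For the same reason, every component of $Y\setminus W$ meets $Y\setminus U_j$ and hence is unbounded. Therefore ${\rm H}_3(Y,W;\mathbb Q)=0$, and ${\rm H}_2(W;\mathbb Q)$ injects into ${\rm H}_2(Y;\mathbb Q)$. As $W$ is connected, the only linear relation among the classes of its boundary components is that their sum vanishes. So at most $\nu$ of these components are spheres, which proves the claim.

\medskip
\noindent{\bf Claim 3.} For $\zeta\in C_c^\infty(0,\infty)$,
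\begin{equation}\label{claim3}
\int_{\{\varphi>0\}}\zeta(G)^2\frac{|\nabla\varphi|^2}\varphi\leq8\int_Y\zeta'(G)^2\varphi^3+16\pi\nu\int_0^\infty\zeta^2\,dt .
\end{equation}

We begin as in \cite{St}. Let $\varphi_\sigma=(\varphi^2+\sigma)^{1/2}$ with $\sigma>0$. Bochner's formula gives $\Delta\varphi_\sigma\geq-C\varphi$ on the support of $\zeta(G)$. Where $\varphi>0$, it also gives
$$\Delta\varphi_\sigma\geq\frac{|\nabla^2G|^2-|\nabla\varphi|^2+\Ric(\nabla G,\nabla G)}{\varphi_\sigma}
=\frac{|\nabla^2G|^2+\varphi^2(\Scal-2K_\Sigma)}{2\varphi_\sigma}.$$
Here $K_\Sigma$ is the Gauss curvature of the level surface, and the equality is the Gauss equation. Let $I$ be an open set containing the critical values in $\operatorname{supp}\zeta$. Multiply by $\zeta(G)^2$ and integrate, using the first bound on $G^{-1}(I)$ and the second elsewhere. Let $\sigma\to0$, and then let $I$ decrease to the set of these critical values, which is compact and null by Sard's theorem. The coarea formula, the Gauss--Bonnet theorem and Claim 2 give
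$$\int_{\{\varphi>0\}}\zeta(G)^2\Big(\frac{|\nabla^2G|^2}{2\varphi}+\frac{\Scal}2\,\varphi\Big)\leq-\int_Y\la\nabla(\zeta(G)^2),\nabla\varphi\ra+4\pi\nu\int_0^\infty\zeta^2dt .$$
In particular, the left side of \eqref{claim3} is finite. Now apply \eqref{psc} to $\zeta(G)(\varphi+\sigma)^{1/2}$ and let $\sigma\to0$. Since $\nabla\varphi=0$ almost everywhere on $\{\varphi=0\}$, we get
$$-\int_Y\zeta(G)^2\frac{\Scal}2\,\varphi\leq\int_{\{\varphi>0\}}\zeta(G)^2\frac{|\nabla\varphi|^2}{2\varphi}+\int_Y\la\nabla(\zeta(G)^2),\nabla\varphi\ra+2\int_Y\zeta'(G)^2\varphi^3 .$$
The tensor $\nabla^2G$ is trace free, so $|\nabla^2G|^2\geq\frac32|\nabla\varphi|^2$. Adding the last two displayed inequalities, we obtain \eqref{claim3}.

\medskip
We now construct the cut-off functions. Let $\Phi(t)=\int_{\Sigma_t}|\nabla\log G|^2$. By Claim 1,
\begin{equation}\label{crude}
\Phi(t)\leq C/t\qquad\text{for almost every }t\in[\delta,2].
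\end{equation}
In \eqref{claim3} take $\zeta=t^{-1/2}\eta$, and write $\dot\eta=t\eta'$. We have
$$\frac{|\nabla\varphi|^2}{\varphi}\geq\frac{2\la\nabla\varphi,\nabla G\ra}G-\frac{\varphi^3}{G^2}.$$
Integrating by parts and using the coarea formula, we see that the left side of \eqref{claim3} is at least $\int(3\eta^2-4\eta\dot\eta)\,\Phi\,dt/t$. The first term on its right side equals $\int8(\dot\eta-\eta/2)^2\,\Phi\,dt/t$. Hence
\begin{equation}\label{ode}
\int_0^\infty\big(\eta^2+4\eta\dot\eta-8\dot\eta^2\big)\,\Phi\,\frac{dt}t\leq16\pi\nu\int_0^\infty\eta^2\,\frac{dt}t .
\end{equation}
By approximation, this holds for all Lipschitz $\eta$ supported in $[\delta,2]$.

Let $0<\tau<1/2$ and take $\delta=\tau^4$. Let $\eta=(t/\tau)^{2/3}$ on $[2\delta,\tau]$ and $\eta=1$ on $[\tau,1]$. Extend $\eta$ affinely to $[\delta,2\delta]$ and $[1,2]$, so that it vanishes at $\delta$ and at $2$. On $[2\delta,\tau]$ the bracket in \eqref{ode} equals $\eta^2/9\geq0$. By \eqref{crude}, the contribution of $[\delta,2\delta]$ to the left side has absolute value at most $C(\delta/\tau)^{4/3}/\delta=C$, and the same bound holds for $[1,2]$. Therefore
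$$\int_\tau^1\Phi\,\frac{dt}t\leq16\pi\nu\,|\log\tau|+C,$$
with $C$ independent of $\tau$. The function
$$f=\min\Big\{1,\frac{\log^+(G/\tau)}{|\log\tau|}\Big\}$$
is Lipschitz, has compact support and equals $1$ on $O$. Finally,
$$\int_Y|\nabla f|^3=\frac1{|\log\tau|^{3}}\int_\tau^1\Phi\,\frac{dt}t\longrightarrow0\qquad\text{as }\tau\to0 .\qedhere$$
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $M^3\to\R^4$ be a complete stable immersed hypersurface with zero scalar curvature. Assume that $\min_i|k_i|$ is bounded on $M$, and that $M$ has finite topology or, more generally, that $\beta(M)<\infty$. Then $M$ is a cylinder over a plane curve. In particular, its Gauss--Kronecker curvature vanishes identically.
\end{thm}

\begin{proof}
Let $\bar M$ be the parallel hypersurface of Section \ref{parallel}, and suppose that $J(o)>0$ at some point $o$. By \eqref{spectral}, a closed ball about $o$ has positive capacity, so $\bar M$ is nonparabolic. Since the scalar curvature of $\bar M$ is $-6J$, inequality \eqref{spectral} is exactly \eqref{psc}. By Lemma \ref{basic}, Proposition \ref{capacity} applies to $Y=\bar M$. Together with Proposition \ref{L3}, it gives $\int_OJ^{3/2}d\bar M=0$ for a neighborhood $O$ of $o$, which is absurd.

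Hence $S_2=S_3=0$ everywhere, and $A$ has rank at most one. Thus $M$ is flat, and Theorem B completes the proof.
\end{proof}

Conversely, every cylinder over a plane curve of nonnegative curvature is stable. For the question of Alencar, do Carmo and Elbert, we obtain the following answer.

\begin{coro}
Let $M^3\to\R^4$ be a complete immersed hypersurface with $H_2=0$ and $H_3\neq0$ everywhere. Suppose that $M$ has finite topology or that $\pi_2(M)=0$. Then $M$ is unstable in each of the following cases:
\begin{enumerate}
\item[(1)] the Ricci curvature is bounded below;
\item[(2)] the sectional curvature is bounded above;
\item[(3)] the Gauss--Kronecker curvature is bounded.
\end{enumerate}
\end{coro}

\begin{proof}
The Ricci curvature in the third principal direction is $-k_1k_2$, and $k_1k_2$ is a sectional curvature. By \eqref{radii}, $k_3^2\leq k_1k_2$ and $|k_3|^3\leq|S_3|$. So $k_3$ is bounded in each case.
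\end{proof}

Lemma \ref{jacobi} and Theorem \ref{main} also give a result on the Gauss map.

\begin{coro}
Let $M^3\to\R^4$ be a complete immersed hypersurface with $H_2=0$, $H_1\geq0$, $\beta(M)<\infty$ and $\min_i|k_i|$ bounded. If its Gauss image lies in an open hemisphere, then $M$ is a cylinder over a plane curve.
\end{coro}

For stable minimal hypersurfaces, a blow-up argument allows one to assume that the curvature is bounded \cite{CL}. That argument does not carry over directly, because the equation $H_2=0$ degenerates along cylinders and the curvature $k_3$ might be lost in the limit. We are left with the following problem.

\medskip
\noindent{\bf Question:} Does Theorem \ref{main} hold without the bound on $\min_i|k_i|$, and without the assumption $\beta(M)<\infty$?

\section{Entire graphs}\label{graphs}

For graphs no curvature bound is needed, and we can work in any dimension. Let $M$ be the graph of $u:\R^n\to\R$, with the upward normal, and let $e$ be the vertical unit vector. Then $0<w\leq1$ and $w\,dM=dx$. In this section we only require $u\in C^{2,1}_{\rm loc}$. The Newton tensors are then locally Lipschitz and divergence free almost everywhere, so Lemma \ref{jacobi} and the integrations by parts below remain valid.

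We denote by $\mathbb B_R\subset\R^{n+1}$ and $\mathbb D_R\subset\R^n$ the balls of radius $R$ about the origin. Local bounds for $\int S_j\,dx$ belong to the potential theory of Dai, Wang and Zhou \cite{DWZ}. The point of the next estimate is that it holds for the larger measure $dM$, with no gradient bound.

\begin{prop}\label{growth}
Let $0\leq r\leq n-1$. If an entire graph $M\subset\R^{n+1}$ satisfies $S_1,\dots,S_{r+1}\geq0$, then for all $R>0$
$$\int_{M\cap\mathbb B_R}S_r\,dM\leq C(n)\,R^{n-r}.$$
\end{prop}

\begin{proof}
Let $0\leq j\leq r$, and set $P_{-1}=0$, $S_{-1}=0$. Take a standard cut-off function $\eta$ on $\R^n$, equal to $1$ on $\mathbb D_R$ and supported in $\mathbb D_{2R}$. Regard it as a function on $\R^{n+1}$, with Euclidean Hessian $\partial^2\eta$ and normal derivative $\eta_N$. On $M$,
$$\la\nabla h,\nabla\eta\ra=-w\,\eta_N,\qquad \nabla^2\eta=\partial^2\eta|_{TM}+\eta_NA,\qquad P_j\nabla h=S_j\nabla h+P_{j-1}\nabla w .$$
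Let $\zeta=\zeta(h)$ be smooth, with $0\leq\zeta\leq1$ and $0\leq\zeta'\leq1/R$. Two integrations by parts, with \eqref{newton} and \eqref{height}, give
\begin{align*}
\int_M\eta\big[\zeta'\la P_j\nabla h,\nabla h\ra&+(j+1)\zeta wS_{j+1}\big]=-\int_M\zeta\la P_j\nabla h,\nabla\eta\ra\\
&=\int_Mw\big[\zeta S_j\eta_N+\dv(\zeta P_{j-1}\nabla\eta)\big]\\
&=\int_Mw\big[(j+1)\zeta S_j\eta_N+\zeta\la P_{j-1},\partial^2\eta\ra+\zeta'\la P_{j-1}\nabla h,\nabla\eta\ra\big]\\
&\leq C\int_{\mathbb D_{2R}}\Big(\frac{S_j}R+\frac{S_{j-1}}{R^2}\Big)dx .
\end{align*}
Both terms in the first integrand are nonnegative. Taking $\zeta=1$, we get by induction $\int_{\mathbb D_R}S_j\,dx\leq CR^{n-j}$. Taking next $\zeta'\geq1/(4R)$ on $[-R,R]$, we get
\begin{equation}\label{flux}
\int_{M\cap\mathbb B_R}\la P_j\nabla h,\nabla h\ra\,dM\leq CR^{n-j}.
\end{equation}

We now prove by induction on $j$ that $\int_{M\cap\mathbb B_R}S_j\,dM\leq CR^{n-j}$. For $j=0$ this follows from \eqref{flux} and $1\leq|\nabla h|^2+w$. For $j\geq1$,
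\begin{align*}
\dv\big((2-w)P_{j-1}\nabla h\big)&=\big[jw(2-w)+1-w^2\big]S_j-\la P_j\nabla h,\nabla h\ra\\
&\geq S_j-\la P_j\nabla h,\nabla h\ra .
\end{align*}
Integrating against a cut-off function for $\mathbb B_R\subset\mathbb B_{2R}$, we find
$$\int_{M\cap\mathbb B_R}S_j\leq\int_{M\cap\mathbb B_{2R}}\la P_j\nabla h,\nabla h\ra+\frac CR\int_{M\cap\mathbb B_{2R}}S_{j-1}\leq CR^{n-j}.\qedhere$$
\end{proof}

\begin{thm}\label{bernstein}
Let $n\geq2$. The graph of $u:\R^n\to\R$ satisfies $H_{n-1}=0$ and $H_1,\dots,H_{n-2}\geq0$ if and only if, after a rotation of $\R^n$, the function $u$ is the sum of a linear function and a convex function of $x_1,\dots,x_{n-2}$.
\end{thm}

\begin{proof}
A function of this form has $A\geq0$ and $\operatorname{rank}A\leq n-2$, so it satisfies the conditions. Conversely, assume the conditions. By Lemma \ref{jacobi} and \eqref{newton},
$$n\int_M|S_n|f^2\leq2\int_MS_{n-2}|\nabla f|^2 .$$
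Take $f=1$ on $\mathbb B_R$, $f=2-\log|X|/\log R$ on $\mathbb B_{R^2}\setminus\mathbb B_R$, and $f=0$ elsewhere. By Proposition \ref{growth} with $r=n-2$, the right side is $O(1/\log R)$. Hence $S_n\equiv0$. All the $S_j$ are now nonnegative, so $A$ has no negative eigenvalue. Since $S_{n-1}=0$, it follows that $u$ is convex and that its Hessian has rank at most $n-2$.

Let $d$ be the dimension of the affine hull of the gradient image of $u$. After subtracting a linear function and rotating, $u$ is a convex function of $d$ variables. Its gradient image lies in the domain of its Legendre transform and contains the relative interior of that convex set \cite[Theorems 23.4 and 23.5]{Ro}. So the gradient image has interior points in $\R^d$. By Sard's theorem the Hessian has rank $d$ somewhere, and thus $d\leq n-2$.
\end{proof}

For $n=2$ this is Bernstein's theorem. For $n=3$ the sign condition can be dropped.

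\begin{coro}
A smooth entire graph in $\R^4$ with zero scalar curvature is a cylinder over a plane curve.
\end{coro}

\begin{proof}
Let $\Omega\subset\R^3$ be a component of $\{S_1\neq0\}$. Replacing $u$ by $-u$ if necessary, we may assume that $S_1>0$ on $\Omega$. Since $S_1^2=|A|^2$, the Hessian $\partial^2u$ vanishes on $\partial\Omega$. So the matrix field ${\bf 1}_\Omega\,\partial^2u$ is locally Lipschitz, and its derivative ${\bf 1}_\Omega\,\partial^3u$ is totally symmetric. It is therefore the Hessian of a function $\tilde u\in C^{2,1}_{\rm loc}(\R^3)$. As $\Omega$ is connected, we can arrange that $\tilde u=u$ on $\Omega$.

The graph of $\tilde u$ has $S_2=0$ and $S_1\geq0$. By Theorem \ref{bernstein}, $\partial^2u$ has rank at most one on $\Omega$. Since $\Omega$ was arbitrary, the graph of $u$ is flat, and Theorem B applies.
\end{proof}

\begin{thebibliography}{AdCE}

\bibitem[AdCE]{AdCE} H. Alencar, M. do Carmo, M. F. Elbert, {\em Stability of hypersurfaces with vanishing $r$-mean curvatures in Euclidean spaces}, J. Reine Angew. Math. 554 (2003), 201--216.

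\bibitem[AdCS]{AdCS} H. Alencar, M. do Carmo, G. Silva Neto, {\em Stable hypersurfaces with zero scalar curvature in Euclidean space}, Ark. Mat. 54 (2016), 233--241.

\bibitem[ASZ]{ASZ} H. Alencar, W. Santos, D. Zhou, {\em Stable hypersurfaces with constant scalar curvature}, Proc. Amer. Math. Soc. 138 (2010), 3301--3312.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem[CSC]{CSC} A. Caminha, P. Sousa, F. Camargo, {\em Complete foliations of space forms by hypersurfaces}, arXiv:0908.0786.

\bibitem[dCE]{dCE} M. do Carmo, M. F. Elbert, {\em On stable complete hypersurfaces with vanishing $r$-mean curvature}, Tohoku Math. J. 56 (2004), 155--162.

\bibitem[dCP]{dCP} M. do Carmo, C. K. Peng, {\em Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. 1 (1979), 903--906.

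\bibitem[CY1]{CY1} S. Y. Cheng, S. T. Yau, {\em Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[CY2]{CY2} S. Y. Cheng, S. T. Yau, {\em Hypersurfaces with constant scalar curvature}, Math. Ann. 225 (1977), 195--204.

\bibitem[CL]{CL} O. Chodosh, C. Li, {\em Stable minimal hypersurfaces in $\R^4$}, Acta Math. 233 (2024), 1--31.

\bibitem[DWZ]{DWZ} Q. Dai, X.-J. Wang, B. Zhou, {\em A potential theory for the $k$-curvature equation}, arXiv:1703.01607.

\bibitem[ENS]{ENS} M. F. Elbert, B. Nelli, W. Santos, {\em Hypersurfaces with $H_{r+1}=0$ in ${\mathbb H}^n\times\R$}, arXiv:1503.07489.

\bibitem[FCS]{FCS} D. Fischer-Colbrie, R. Schoen, {\em The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[GW]{GW} S. Gleason, T. Wolff, {\em Lewy's harmonic gradient maps in higher dimensions}, Comm. Partial Differential Equations 16 (1991), 1925--1968.

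\bibitem[HN]{HN} P. Hartman, L. Nirenberg, {\em On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959), 901--920.

\bibitem[Le]{Le} H. Lewy, {\em On the non-vanishing of the Jacobian of a homeomorphism by harmonic gradients}, Ann. of Math. 88 (1968), 518--529.

\bibitem[MW]{MW} O. Munteanu, J. Wang, {\em Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

\bibitem[Po]{Po} A. V. Pogorelov, {\em On the stability of minimal surfaces}, Soviet Math. Dokl. 24 (1981), 274--276.

\bibitem[Re]{Re} R. Reilly, {\em Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem[Ro]{Ro} R. T. Rockafellar, {\em Convex Analysis}, Princeton University Press, 1970.

\bibitem[SSY]{SSY} R. Schoen, L. Simon, S. T. Yau, {\em Curvature estimates for minimal hypersurfaces}, Acta Math. 134 (1975), 275--288.

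\bibitem[SN]{SN} G. Silva Neto, {\em On stable hypersurfaces with vanishing scalar curvature}, Math. Z. 277 (2014), 481--497.

\bibitem[St]{St} D. Stern, {\em Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

\bibitem[Z]{Z} J. Zhou, {\em Total mean curvature gaps for scalar-flat hypersurfaces}, arXiv:2610.24653.

\end{thebibliography}

\end{document}
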